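\documentclass{amsart}

\title[Purity of eigenstates by counting]{A counting proof of purity for eigenstates of the sum of free generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{abstract}
Paschke exhibited a family of eigenstates for the sum of the generators of a free group, and showed that they yield mutually inequivalent irreducible representations. We give a short elementary proof of this theorem. The representations come from a ping-pong construction, and their eigenvectors are found by computing the Hilbert--Schmidt norm of one map on $\C^n$ in two ways. The same computation shows that the sum of the generators has at most one eigenstate on the reduced C*-algebra for each eigenvalue, as Paschke conjectured.
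\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Throughout, $n\ge 2$ and $G$ is the free group with basis $u_1,\dots,u_n$. By a state we mean a positive definite function on $G$ with value $1$ at the identity. Every state has the form $\ip{\pi(\cdot)\xi}{\xi}$ for an essentially unique unitary representation $\pi$ with cyclic unit vector $\xi$, its GNS representation, and it is pure exactly when $\pi$ is irreducible. We call it a $\lambda$-eigenstate (for the sum of the generators) if $\sum_j\pi(u_j)\xi=\lambda\xi$, and reduced if it extends to a state of the reduced C*-algebra $C^*_r(G)$. Inner products are linear in the first variable, and $\|\cdot\|_2$ is the Hilbert--Schmidt norm.

For each $a$ in $[0,1]$, W.~L. Paschke \cite{P1} wrote down an explicit $na$-eigenstate $\phi_a$. His main result, Theorem 2.6 of that paper, is that these states are pure and that their representations are pairwise inequivalent. He proves positivity for a sequence of Gram matrices, forms an inductive limit, and dilates the resulting isometries to unitaries. He then finds the eigenvectors of the sum of the generators by appealing to Linnell's theorem \cite{L} that nonzero elements of $\C G$ act injectively on $\ell^2(G)$. The value $a=0$ needs an argument of its own.

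The sequel \cite{P2} proves purity for a larger class of states, which we do not consider, and again depends on Linnell's theorem. A different route is the Oddity Theorem of Hebisch, Kuhn and Steger \cite{HKS}, which rests on boundary realizations and a finite trace condition; see also \cite{KSS}. It applies to Paschke's non-endpoint examples, but only among representations weakly contained in the regular one, which here means $a\le 1/\sqrt n$.

In Section \ref{main} we prove Paschke's theorem for all $a$ at once. We keep his plan of reading off irreducibility and inequivalence from the eigenvectors, but we find the eigenvectors using only the Pythagorean theorem and the Cauchy--Schwarz inequality. The new step is the count in Lemma \ref{count}. The tools around it are familiar. Positivity of multiplicatively defined functions on free groups goes back to \cite{H}, \cite{DMFT} and \cite{B}, and our construction is a Hilbert space form of the ping-pong argument. Treating the identity as an extra generator is customary in norm computations such as \cite{AO}. Counts of a similar flavor restrict the point spectrum of operators on trees \cite{A}.

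Section \ref{unique}, which is not needed for the main theorem, applies the same lemma to reduced states. Paschke conjectured that there is just one reduced $\lambda$-eigenstate whenever $|\lambda|\le\sqrt n$, and proved this for $|\lambda|=\sqrt n$ \cite[Theorem 4.3]{P1}. Eigenvectors of a related family of operators, built from two isometries, are studied in \cite{MP}. We prove the conjecture for all $\lambda$; we know of no earlier proof.

\section{The representations and their eigenvectors}\label{main}

Write $|s|$ for the length of the reduced word $s$, and $\gamma(s)$ for the number of places in $s$ where an inverse generator is immediately followed by a generator. Fix $a$ in $[0,1]$, and put
$$b=\frac{na^2-1}{n-1},\qquad \phi(s)=\phi_a(s)=a^{|s|-2\gamma(s)}\,b^{\gamma(s)}\qquad(0^0=1).$$

The numbers $a$ and $b$ are inner products of unit vectors in $V=\C^n$. With $\epsilon_1,\dots,\epsilon_n$ the standard basis, define $z_0,\dots,z_n$ by
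$$z_0=\frac1{\sqrt n}\sum_{j=1}^n\epsilon_j,\qquad
\epsilon_j=\frac{1}{\sqrt n}\,z_0+\sqrt{\frac{n-1}{n}}\,z_j\quad(1\le j\le n).$$
Thus $z_1,\dots,z_n$ are the vertices of a regular simplex: they are unit vectors orthogonal to $z_0$, with sum $0$ and mutual inner products $-1/(n-1)$. Since their sum is $0$, every linear map $X$ from $V$ to a Hilbert space satisfies
\begin{equation}\label{hs}
\|X\|_2^2=\sum_{j=1}^n\|X\epsilon_j\|^2=\|Xz_0\|^2+\frac{n-1}{n}\sum_{j=1}^n\|Xz_j\|^2 .
\end{equation}
For complex $\alpha$ with $|\alpha|\le1$, define unit vectors
$$v_0(\alpha)=z_0,\qquad v_j(\alpha)=\alpha z_0+\sqrt{1-|\alpha|^2}\,z_j\quad(1\le j\le n),$$
and abbreviate $v_j(a)$ to $v_j$. Then $v_1+\dots+v_n=na\,v_0$. For $i\ne j$, the inner product $\ip{v_j}{v_i}$ is $a$ if one of the indices is $0$, and $b$ otherwise.

Now set $u_0=1$. From here on, indices run over $0,\dots,n$ unless we say otherwise. The \emph{leading index} of a reduced word $s\neq1$ is $i$ if $s$ begins with $u_i^{-1}$ ($i\ge1$), and is $0$ if $s$ begins with a generator. A word $s\ne1$ with leading index $i$ factors as
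\begin{equation}\label{factor}
s=u_i^{-1}u_j\,t,\qquad\text{with}\qquad \phi(s)=\ip{v_j}{v_i}\,\phi(t),
\end{equation}
where $j\ne i$, $|t|<|s|$, and $t$ is either $1$ or has leading index different from $j$. Indeed, $s$ has one of three reduced forms: $u_jt$ (here $i=0$); or $u_i^{-1}u_jt$; or $u_i^{-1}t$ with $t$ not beginning with a generator (here $j=0$). In these cases $\phi(s)$ is respectively $a\phi(t)$, $b\phi(t)$ and $a\phi(t)$.

To build a representation, take a separable infinite-dimensional Hilbert space $H$ containing $V$, a unit vector $e$ in $H$, and any two orthogonal decompositions
\begin{equation}\label{dec}
H=\C e\oplus K_0\oplus\dots\oplus K_n=V\oplus L_0\oplus\dots\oplus L_n
\end{equation}
in which all the $K_j$ and $L_j$ are infinite-dimensional. For each $j$, choose a unitary $U_j$ on $H$ with
\begin{equation}\label{pingpong}
U_je=v_j,\qquad U_j\Big(\bigoplus_{i\ne j}K_i\Big)=L_j,\qquad
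U_jK_j=(V\ominus\C v_j)\oplus\bigoplus_{i\ne j}L_i .
\end{equation}
This is possible because the dimensions match. Define a representation $\pi$ of $G$ by $\pi(u_j)=U_0^*U_j$. Then $\pi(u_i^{-1}u_j)=U_i^*U_j$ for all $i$ and $j$, and
$$\sum_{j=1}^n\pi(u_j)e=U_0^*(na\,v_0)=na\,e .$$

\begin{prop}\label{coeff}
If $s\neq1$ has leading index $i$, then $\pi(s)e\in\phi(s)e+K_i$. Consequently $\phi=\ip{\pi(\cdot)e}{e}$.
\end{prop}

\begin{proof}
We use induction on $|s|$. Factor $s$ as in \eqref{factor}. Either $t=1$, or $\pi(t)e-\phi(t)e$ lies in some $K_l$ with $l\ne j$. In both cases \eqref{pingpong} gives
\begin{equation}\label{half}
U_j\pi(t)e\in\phi(t)v_j+L_j .
\end{equation}
By \eqref{factor}, the vector $\phi(t)v_j-\phi(s)v_i$ is orthogonal to $v_i$. Hence
$$U_j\pi(t)e-\phi(s)v_i\in(V\ominus\C v_i)\oplus L_j\subseteq U_iK_i .$$
Now apply $U_i^*$.
\end{proof}

Let $Q,Q_0,\dots,Q_n$ and $P,P_0,\dots,P_n$ be the projections on the summands of the first and second decompositions in \eqref{dec}. The middle condition in \eqref{pingpong} says that
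\begin{equation}\label{relation}
P_jU_j=U_j\sum_{i\ne j}Q_i\qquad(0\le j\le n).
\end{equation}
Each $Q_i$ occurs in $n$ of these relations, and $n$ is also the dimension of $V$. The next lemma exploits this coincidence.

\begin{lem}\label{count}
Let $U_0,\dots,U_n$ be any unitaries on a Hilbert space $H$, and let $I=Q+\sum_jQ_j=P+\sum_jP_j$ be two decompositions of the identity into orthogonal projections satisfying \eqref{relation}. Suppose that
$$U_1\xi+\dots+U_n\xi=n\alpha\,U_0\xi,\qquad|\alpha|\le1,$$
and put $w_j=v_j(\alpha)$. Then there is a linear map $X:V\to H$ such that $Xw_j=U_j\xi$ for all $j$ and
\begin{equation}\label{key}
\|PX\|_2^2+\sum_{j=0}^n\big\|P_jX|_{w_j^\perp}\big\|_2^2\le n\|Q\xi\|^2 .
\end{equation}
\end{lem}

\begin{proof}
The vectors $y_j=U_j\xi-\alpha U_0\xi$ ($1\le j\le n$) have sum $0$, so
$$n\|\xi\|^2=\sum_{j=1}^n\|\alpha U_0\xi+y_j\|^2=n|\alpha|^2\|\xi\|^2+\sum_{j=1}^n\|y_j\|^2 .$$
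Put $Xz_0=U_0\xi$ and $Xz_j=y_j/\sqrt{1-|\alpha|^2}$ for $j\geq1$. (If $|\alpha|=1$, then $y_j=0$ and we put $Xz_j=0$.) This defines a linear map, since $z_0,\dots,z_n$ span $V$ and their only relation is $z_1+\dots+z_n=0$. Clearly $Xw_j=U_j\xi$ for all $j$. Moreover $\sum_{j\ge1}\|Xz_j\|^2\le n\|\xi\|^2$, so \eqref{hs} gives
$$\|X\|_2^2\le n\|\xi\|^2 .$$
On the other hand, the Pythagorean theorem gives
$$\|X\|_2^2=\|PX\|_2^2+\sum_j\big\|P_jX|_{w_j^\perp}\big\|_2^2+\sum_j\|P_jXw_j\|^2 .$$
By \eqref{relation}, the last sum equals
\[\sum_j\|P_jU_j\xi\|^2=\sum_j\sum_{i\ne j}\|Q_i\xi\|^2=n\|\xi\|^2-n\|Q\xi\|^2 .\qedhere\]
\end{proof}

Let $M$ be the closed linear span of $\pi(G)e$. By Proposition \ref{coeff}, the restriction of $\pi$ to $M$ is the GNS representation of $\phi$.

\begin{prop}\label{eigen}
Every eigenvector of $\pi(u_1)+\dots+\pi(u_n)$ in $M$ is a multiple of $e$.
\end{prop}

\begin{proof}
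Let $\xi\in M$ satisfy $\sum_{j\ge1}\pi(u_j)\xi=n\alpha\xi$. We may assume $|\alpha|\le1$, as the operator has norm at most $n$. Lemma \ref{count} applies, with $\|Q\xi\|=|\ip{\xi}{e}|$.

Suppose first that $\ip{\xi}{e}=0$. Then \eqref{key} says that $PX=0$ and that $P_jX$ vanishes on $w_j^\perp$. So for all $i$ and $j$, the vector
$$U_i\xi-\ip{w_i}{w_j}U_j\xi=X\big(w_i-\ip{w_i}{w_j}w_j\big)$$
is orthogonal to $V\oplus L_j$. For $s=u_i^{-1}u_jt$ as in \eqref{factor}, that subspace contains $U_j\pi(t)e$ by \eqref{half}. Therefore
$$\ip{\xi}{\pi(s)e}=\ip{U_i\xi}{U_j\pi(t)e}=\ip{w_i}{w_j}\,\ip{\xi}{\pi(t)e}.$$
By induction on length, $\xi$ is orthogonal to all of $\pi(G)e$. Hence $\xi=0$.

Otherwise, normalize so that $\ip{\xi}{e}=1$, and put $Y=PX$. Then $\|Y\|_2^2\le n$ by \eqref{key}, and
\begin{equation}\label{one}
\ip{Yw_j}{v_j}=\ip{U_j\xi}{U_je}=1\qquad(0\le j\le n).
\end{equation}
The case $j=0$ reads $\ip{Yz_0}{z_0}=1$. So $\|Yz_0\|\ge1$, and \eqref{hs} gives $\sum_{j\ge1}\|Yz_j\|^2\le n$. By the Cauchy--Schwarz inequality, $m=\frac1n\sum_{j\ge1}\ip{Yz_j}{z_j}$ has $|m|\le1$. Now average \eqref{one} over $j=1,\dots,n$. The mixed terms cancel because $z_1+\dots+z_n=0$, leaving
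$$1=\alpha a+m\sqrt{(1-|\alpha|^2)(1-a^2)} .$$
It follows that
$$|\alpha-a|^2=|1-\alpha a|^2-(1-|\alpha|^2)(1-a^2)\le0,$$
so $\alpha=a$. The first case now applies to $\xi-e$, and gives $\xi=e$.
\end{proof}

We have arrived at Paschke's theorem, together with his description of the point spectrum.

\begin{thm}\label{paschke}
For every $n\ge2$ and $0\le a\le1$, the function
$$\phi_a(s)=a^{|s|-2\gamma(s)}\left(\frac{na^2-1}{n-1}\right)^{\gamma(s)}$$
is a pure $na$-eigenstate for $u_1+\dots+u_n$. Its GNS representation $\pi_a$ is irreducible, and $\pi_a(u_1)+\dots+\pi_a(u_n)$ has $na$ as its only eigenvalue, with multiplicity one. If $a\ne a'$, then $\pi_a$ and $\pi_{a'}$ are not unitarily equivalent.
\end{thm}

\begin{proof}
Proposition \ref{coeff} shows that $\phi_a$ is a state, and its cyclic vector $e$ is an eigenvector with eigenvalue $na$. Proposition \ref{eigen} gives the assertion about eigenvalues. An operator on $M$ commuting with $\pi_a$ preserves the eigenspace $\C e$, and is therefore scalar because $e$ is cyclic. Thus $\pi_a$ is irreducible and $\phi_a$ is pure. Unitarily equivalent representations give the same eigenvalues, so the equivalence class of $\pi_a$ determines $a$.
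\end{proof}

As in \cite{P1}, multiplying $\pi_a$ by the character of $G$ that sends every generator to $e^{i\theta}$ moves the eigenvalue to $nae^{i\theta}$. The theorem therefore supplies a pure $\lambda$-eigenstate for every $|\lambda|\le n$, with inequivalent representations for distinct $\lambda$.

\section{Uniqueness of reduced eigenstates}\label{unique}

The relations \eqref{relation} also hold in the regular representation, and there one can take $Q=0$. This makes the right side of \eqref{key} vanish for every eigenvector. To gain access to the projections we extend the state to all bounded operators on $\ell^2(G)$, as in the proof of \cite[Theorem 4.3]{P1}.

\begin{thm}\label{uniq}
If $0\le a\le1$ and $\psi$ is a reduced $na$-eigenstate for $u_1+\dots+u_n$, then $\psi=\phi_a$.
\end{thm}

\begin{proof}
Extend $\psi$ from $C^*_r(G)$ to a state of $B(\ell^2(G))$. Let $\rho$ be the GNS representation of the extension, on a Hilbert space $H$ with cyclic unit vector $\xi$. Put $U_j=\rho(u_j)$, so that $U_0=I$ and $U_1\xi+\dots+U_n\xi=na\,U_0\xi$.

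For $j\ge1$, let $P_j$ and $Q_j$ be the images under $\rho$ of the projections on the spans of the reduced words beginning with $u_j$ and with $u_j^{-1}$, respectively. Put
$$P_0=Q_1+\dots+Q_n,\qquad Q_0=I-P_0,\qquad P=I-\sum_{j=0}^nP_j,\qquad Q=0.$$
Then $P_jU_j=U_j(I-Q_j)$ for all $j$. For $j=0$ this is the definition, and for $j\ge1$ it holds because $u_js$ begins with $u_j$ exactly when $s$ does not begin with $u_j^{-1}$. So Lemma \ref{count} provides a map $X$ with $Xv_j=U_j\xi$, $PX=0$, and
\begin{equation}\label{rankone}
P_jXv=\ip{v}{v_j}\,\xi_j\qquad(v\in V),\qquad\text{where }\xi_j=P_jU_j\xi .
\end{equation}
Hence $X^*X=\sum_j\|\xi_j\|^2\ip{\cdot}{v_j}v_j$. Since $\sum_j\|\xi_j\|^2=\sum_j\|(I-Q_j)\xi\|^2=n$ and $\|Xv_j\|=1$, we obtain
$$\tr X^*X=n,\qquad \tr\,(X^*X)^2=\sum_j\|\xi_j\|^2\|Xv_j\|^2=n .$$
Thus $\tr\,(X^*X-I)^2=0$, and $X$ is an isometry.

Write $\phi=\phi_a$ and $d(s)=\rho(s)\xi-\phi(s)\xi$, so that $d(1)=0$. We show by induction on $|s|$ that if $s$ has leading index $i$, then $d(s)\perp\xi$ and $d(s)\in Q_iH$. The first of these assertions says that $\psi(s)=\phi(s)$. Factor $s$ as in \eqref{factor}, and let $r$ be the real number $\ip{v_j}{v_i}$. Then
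$$U_id(s)=U_jd(t)+\phi(t)\,X(v_j-rv_i).$$
It is enough to check that each term on the right is orthogonal to $U_i\xi$ and annihilated by $P_i$, for then $d(s)\perp\xi$ and $U_i(I-Q_i)d(s)=P_iU_id(s)=0$.

For the second term, both facts follow from $v_j-rv_i\perp v_i$, by the isometry of $X$ and by \eqref{rankone}. For the first, the inductive hypothesis gives $Q_jd(t)=0$. So $U_jd(t)$ lies in $P_jH$ and is annihilated by $P_i$. Finally, $P_jU_i\xi=rP_jU_j\xi$ by \eqref{rankone}, whence
\[\ip{U_jd(t)}{U_i\xi}=r\ip{U_jd(t)}{U_j\xi}=r\ip{d(t)}{\xi}=0.\qedhere\]
\end{proof}

The automorphisms $u_j\mapsto e^{i\theta}u_j$ of $C^*_r(G)$ show that there is at most one reduced $\lambda$-eigenstate for every complex $\lambda$. By \cite[Remark 3.4(b)]{P1}, the state $\phi_a$ is reduced if and only if $a\le1/\sqrt n$. Hence there is exactly one when $|\lambda|\le\sqrt n$, which is the conjecture stated in Section 4 of \cite{P1}.

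\end{document}
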